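\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bPi}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\bSigma}[1]{\boldsymbol{\Sigma}^1_{#1}}
\newcommand{\bDelta}[1]{\boldsymbol{\Delta}^1_{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SM}{\Sigma_1^{\M}}
\newcommand{\lu}{{<}u_\omega\text{-}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Coll}{Coll}

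\begin{document}

\title{The level-3 sharp from $M_2^{\#}$ alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu proved from boldface $\bPi3$-determinacy that $M_2^\#(x)$ is many-one
equivalent to $x^{3\#}$, the theory of
$L_{\boldsymbol{\delta}^1_3}[T_3,x]$ with its level-3 indiscernibles. We
remove the determinacy hypothesis: the existence of $M_2^\#(x)$, for the one
real $x$, yields both the indiscernibles and the equivalence. On the way we
derive Kunen's coding of the subsets of $u_\omega$ from
$\bDelta2$-determinacy. We also prove a partial converse.
\end{abstract}

\section{Introduction}

Zhu \cite{ZII} introduced level-3 indiscernibles for
$L_{\boldsymbol{\delta}^1_3}[T_3,x]$ and proved that their theory $x^{3\#}$
is many-one equivalent to $M_2^\#(x)$. He assumed boldface
$\bPi3$-determinacy, that is, the existence of $M_2^\#(y)$ for \emph{every}
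real $y$, and remarked that this is probably more than is needed. The sequels
\cite{ZIII,ZIV} axiomatize $0^{3\#}$ by an EM blueprint and carry the
equivalence to higher levels, again under boldface determinacy.

We prove the equivalence assuming only that $M_2^\#(x)$ exists
(Theorem~\ref{thm:main}). This is the least one can assume for the conclusion
to make sense. It is strictly weaker than Zhu's hypothesis, since for $x=0$
it holds in $M_2(M_2^\#)$, where $\bPi3$-determinacy fails.

Three steps of \cite{ZII} have to be replaced. First, Kunen's coding of the
subsets of $u_\omega$ is obtained there from $\bDelta3$-determinacy, and Zhu
leaves open whether $\bDelta2$-determinacy suffices. We show that it does
(Theorem~\ref{thm:coding}). Second, the indiscernibles are taken there from
iterates of $M_2^\#(\sigma)$ for a winning strategy $\sigma$, and this mouse
may not exist. We use closure points of functions that grow slowly in
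admissible sets over $T_2$. Third, reflection below
$\boldsymbol{\delta}^1_3$ comes there from Steel's computation of $L[T_3]$.
We derive reflection from homogeneity, and only then recover the part of
Steel's theorem that we need.

Over $\bDelta2$-determinacy the outcome is the chain
\begin{gather*}
M_2^\#(x)\text{ exists}\ \Longrightarrow\ \lu\Pi^1_3(x)\text{-determinacy}\\
\Longrightarrow\ x^{3\#}\text{ exists}\ \Longrightarrow\
\Pi^1_3(x)\text{-determinacy},
\end{gather*}
in which the first implication is due to Neeman and Zhu. By a theorem of
M\"uller, Schindler and Woodin \cite{MSW}, the chain closes if there is no
$\bSigma4$ $\omega_1$-sequence of distinct reals. We do not prove that it
closes outright.

\section{Backgrounds and preliminaries}

We work in ZFC and use the notation of \cite{ZII}. We assume
$\bDelta2$-determinacy throughout; it follows from the existence of any
$M_2^\#(x)$. Put $\delta=\boldsymbol{\delta}^1_3$. Relations on $u_\omega$
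are classified through sharp codes, and $u_\omega^{<\omega}$ is identified
with $u_\omega$. $I_z$ is the class of Silver indiscernibles for $L[z]$, and
$E_z=I_z\cap\omega_1$.

\subsection{$Q$-theory}

$T_2$ is the Martin--Solovay tree. Let $\A_y=L_{\kappa_3^y}[T_2,y]$ be the
least admissible set containing $T_2$ and $y$, and let
\[
\M=\bigcup_{y\in\R}\A_y=\mathbb{L}_\delta[T_2].
\]

\begin{theorem}[Becker--Kechris--Martin \cite{BK,KM}]\label{thm:BKM}
The $\Pi^1_3$ subsets of $u_\omega\times\R$ are exactly the sets
$\{(\alpha,y):\A_y\models\theta(T_2,\alpha,y)\}$ with $\theta$ a $\Sigma_1$
formula, and the translation is effective. $\Pi^1_3$ is closed under both
quantifiers over $u_\omega$.
\end{theorem}

We have $\A_y\in\A_{M_1^\#(y)}$, and $\M$ has height $\delta$ \cite{KMS}. As
$\A_y$ is a least admissible set, there is a partial map $p_y$ from
$u_\omega$ onto $\A_y$ which is uniformly $\Sigma_1$ in $T_2,y$. By
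$\Sigma_1$-replacement, $\dom(p_y)$ is not $\Pi_1$ over $\A_y$ in any
parameters. It follows that a subset of $u_\omega$ lies in $\M$ iff it is
$\bDelta3$ iff it is $\bSigma3$. It also follows that $\M$ is closed under
$\omega$-sequences.

\begin{theorem}[{Hjorth \cite{Hj}; see \cite[Section 2.2]{ZII}}]
\label{thm:chart}
If $\preceq$ is a $\bDelta3$ prewellordering of a $\bDelta3$ set of reals,
then there is a $\bDelta3$ map $h$ from its field to $u_\omega$ such that
$h(a)=h(a')$ iff $a\preceq a'\preceq a$.
\end{theorem}

We call such an $h$ a \emph{chart} for $\preceq$.

Fix a regular $\Pi^1_3$-scale $(\varphi_i)_{i<\omega}$ on a good universal
$\Pi^1_3$ set $G\subseteq\R$, and let $T_3$ be its tree. Each $\varphi_i$
maps onto $\delta$ and is bounded on $\bSigma3$ subsets of $G$ \cite{Mo}. Put
\[
\K_x=(L_\delta[T_3,x];\in,T_3,x),
\]
and let $\K_x|\beta$ be its $\beta$-th level.

\subsection{Trees of uniform cofinalities}

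The combinatorial definitions are in \cite[Sections 3--4]{ZII}. We describe
the features that we use.

A limit ordinal $\eta\in[\omega_1,u_\omega)$ is represented, modulo a finite
power of the club filter, by a function $f$ on tuples of countable ordinals
which is constructible from a real. The \emph{signature} of $\eta$ lists the
$m$ arguments on which $f$ depends, the most significant first. Keeping the
first $l$ of them and taking the supremum over the rest gives a function that
represents an ordinal $\eta_l$. The \emph{approximation sequence} of $\eta$
is $(\eta_0,\dots,\eta_m)$, where $\eta_0=\omega_1$. We call $\eta$
\emph{essentially continuous} iff $f$ is almost everywhere continuous in its
least significant argument. The $\eta_l$ with $0<l<m$ are essentially
discontinuous, and $\eta_m$ is so iff $\eta$ is.

These data and the uniform cofinality of $\eta$ are $\Delta^1_3$ functions of
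$\eta$. Conversely, $\eta$ is a $\Delta^1_3$ function of its signature and
$\eta_m$. If $\eta$ is essentially continuous, $\eta_{m-1}$ can be used in
place of $\eta_m$.

Consider a finite set, closed under approximation, that consists of
$\omega_1$, countable limit ordinals, and essentially discontinuous ordinals
of the form $\eta_l$. A finite \emph{level $\leq2$ tree} $Q$ records the
pattern of such a set. This comprises the order of the countable members, the
tree that the others form under approximation, the order among siblings, and
the signatures and uniform cofinalities. The tuples with pattern $Q$ are said
to \emph{respect} $Q$. They are also the tuples represented by continuous
increasing maps on a wellorder $\rep(Q)$ \cite[Lemma 3.16]{ZII}. Those
represented by maps into the club $E\subseteq\omega_1$ form the set
$[E]^{Q\uparrow}$.

\begin{theorem}[{Kunen, Martin; \cite[Lemma 3.16, Theorem 4.2]{ZII}}]
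\label{thm:level2}
Let $Q$ be a finite level $\leq2$ tree.
\begin{enumerate}
\item $\vec\beta\in[E_z]^{Q\uparrow}$ iff $\vec\beta$ respects $Q$ and its
entries are limit points of $I_z$. This relation is $\Delta^1_3$.
\item For every $B\in\M$ there is $z$ such that $[E_z]^{Q\uparrow}$ is
contained in $B$ or disjoint from $B$.
\end{enumerate}
\end{theorem}

So the sets $[E_z]^{Q\uparrow}$ generate a countably complete measure $\mu^Q$
on the sets in $\M$. For ordinal-valued $f\in\M$, $[f]_{\mu^Q}$ is the rank
of $f$ modulo $\mu^Q$ among the functions in $\M$.

A \emph{level-3 tree} $R$ attaches to each node $r$ a finite level $\leq2$
tree $Q_r$, and these grow by one node at a time along each branch. The set
$\rep(R)$ consists of the sequences $\vec\beta\oplus r$ that interleave $r$
with a tuple respecting $Q_r$, together with auxiliary sequences ending in
$-1$. It carries the Brouwer--Kleene order. For $C\subseteq\delta$,
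$C^{R\uparrow}$ is the set of continuous increasing $F:\rep(R)\to C$ in $\M$.
Put
\[
[F]^R=\bigl([\vec\beta\mapsto F(\vec\beta\oplus r)]_{\mu^{Q_r}}
\bigr)_{r\in\dom(R)},\qquad
[C]^{R\uparrow}=\{[F]^R:F\in C^{R\uparrow}\}.
\]
The tuples in $[\delta]^{R\uparrow}$ \emph{respect} $R$. We use three facts;
see \cite{Ke} and \cite[Sections 4.2, 5.3]{ZII}.

\begin{enumerate}
\item[(R1)] If $R$ is finite, then $\rep(R)$ is a $\Delta^1_3$ wellorder of
type $<u_\omega$, uniformly in $R$. The tuple $[F]^R$ depends only on the
values of $F$ at limit points.
\item[(R2)] Let $R^+$ be $R$ with a new node of length 1 and degree 0 placed
above the old nodes. Then $\rep(R^+)$ is $\rep(R)$ followed by $\omega+1$,
and the new coordinate of $[F]^{R^+}$ is the last value of $F$.
\item[(R3)] For each $\Pi^1_3(x)$ set $A$ there are finite level-3 trees
$R_s$ for $s\in\omega^{<\omega}$, recursive in $x$ and increasing with $s$,
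as follows. Put $R_a=\bigcup_kR_{a\res k}$. Then $a\in A$ iff $\rep(R_a)$ is
wellordered, iff some tuple of ordinals indexed by $\dom(R_a)$ respects every
$R_{a\res k}$. Each $\rep(R_{a\res k})$ is closed in $\rep(R_a)$. The tree
$R_\emptyset$ has a single node, which gives the top of $\rep(R_a)$.
\end{enumerate}

\subsection{Mice and games}

``$M_2^\#(x)$ exists'' includes iterability for countable stacks of countable
trees. Given $B\subseteq u_n\times\R$, we call the statement
$(\xi,a)\in B$ \emph{condition $\xi$} on the run $a$. Player I wins the game
$\Diff B$ iff some condition fails and the least failing one is odd. As $n$
varies and $B$ ranges over the $\Pi^1_3(x)$ sets, these are the
$\lu\Pi^1_3(x)$ games. Let $\W(x)$ be the set of indices of those games in
which I has a winning strategy.

\begin{theorem}[Neeman \cite{N1,N2}, Zhu \cite{ZI}]\label{thm:neeman}
Suppose $M_2^\#(x)$ exists. Then $\bDelta2$-determinacy holds, all
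$\lu\Pi^1_3(x)$ games are determined, and $\W(x)\equiv_mM_2^\#(x)$ by
reductions independent of $x$.
\end{theorem}

Neeman proves this for $\Game^2({<}\omega^2\text{-}\Pi^1_1(x))$. Zhu shows
from $\bDelta2$-determinacy that this class is, effectively,
$\lu\Pi^1_3(x)$.

\begin{theorem}[M\"uller--Schindler--Woodin \cite{MSW}]\label{thm:MSW}
If $\Pi^1_3(x)$-determinacy holds and there is no $\bSigma4$
$\omega_1$-sequence of distinct reals, then $M_2^\#(x)$ exists. If
$\bPi3$-determinacy holds, then $M_2^\#(y)$ exists for all $y$.
\end{theorem}

\section{Kunen's analysis under $\bDelta2$-determinacy}

Kunen codes a subset of $u_\omega$ as a countable union of simple sets
\cite{So}. His proof, and its local form \cite[Theorem 2.17]{ZII}, use the
Martin measure. We keep the idea of the codes, but reach them by applying
Theorem~\ref{thm:level2} $\omega$ times.

\begin{lemma}\label{lem:types}
There is a $\Delta^1_3$ map $\tp$ from finite tuples of limit ordinals below
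$u_\omega$ to $\omega$ with the following property. For every $B\in\M$ there
is $z$ such that, for tuples $\vec\eta$ from $I_z\cap u_\omega$, the truth of
$\vec\eta\in B$ depends only on $\tp(\vec\eta)$.
\end{lemma}

\begin{proof}
Given $\vec\eta$, collect $\omega_1$ and the countable entries. For each
uncountable entry $\eta$ with approximation sequence $(\eta_0,\dots,\eta_m)$,
collect also $\eta_0,\dots,\eta_{m-1}$, and collect $\eta_m$ if $\eta$ is
essentially discontinuous. The collected ordinals form a tuple $\vec\beta$
respecting a finite level $\leq2$ tree $Q$.

Let $\tp(\vec\eta)$ record $Q$ and, for each entry, the node holding the last
ordinal collected for it. For uncountable entries let it also record the
signature and whether the entry is essentially continuous. Then $\tp$ is
$\Delta^1_3$. For each value $t$ there is a $\Delta^1_3$ map $e_t$ such that
$\vec\eta=e_t(\vec\beta)$ whenever $\tp(\vec\eta)=t$.

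By Theorem~\ref{thm:level2}, a single real $y$ gives homogeneous sets
$[E_y]^{Q\uparrow}$ for all the sets $e_t^{-1}(B)$. Put $z=y^\#$. A function
representing an uncountable $\eta\in I_z$ takes almost all its values in
$E_z$. As $E_z$ is closed, the approximations of $\eta$ also lie in $I_z$.
So if $\vec\eta$ comes from $I_z$, the entries of $\vec\beta$ are limit
points of $I_y$, and $\vec\beta\in[E_y]^{Q\uparrow}$.
\end{proof}

\begin{theorem}\label{thm:coding}
Assuming only $\bDelta2$-determinacy, there is a $\Delta^1_3$ set
$X\subseteq\R\times u_\omega$ whose sections $X_v$ are exactly the subsets of
$u_\omega$ in $\M$.
\end{theorem}

\begin{proof}
Let $v$ code a sequence of reals $(z_i)_{i<\omega}$ and a set
$c\subseteq\omega^3$. Put $I=u_\omega\cap\bigcap_iI_{z_i}$. Let $\xi\in X_v$
iff there are $i$, a Skolem term $\tau$, and a tuple $\vec\eta$ from $I$ such
that
\[
\xi=\tau^{L[z_i]}(z_i,\vec\eta)\quad\text{and}\quad
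(i,\ulcorner\tau\urcorner,\tp(\vec\eta))\in c.
\]
The quantifiers range over $\omega$ and $u_\omega$, and the matrix is
$\Delta^1_3$. So $X$ is $\Delta^1_3$, and each $X_v$ lies in $\M$.

Let $A\subseteq u_\omega$ be in $\M$, and put $z_0=0$. Given $z_i$, each set
\[
B_{i,\tau}=\{\vec\eta:\tau^{L[z_i]}(z_i,\vec\eta)\in A\}
\]
is $\bDelta3$. Choose $z_{i+1}\geq_Tz_i$ which satisfies
Lemma~\ref{lem:types} for all of them. Let $c$ consist of the triples
$(i,\ulcorner\tau\urcorner,\tp(\vec\eta))$ with $\vec\eta\in B_{i,\tau}$ a
tuple from $I$. For the resulting $v$, the choice of the $z_i$ gives
$X_v\subseteq A$.

For the other inclusion, it suffices to show that every $\xi<u_\omega$ has
the form $\tau^{L[z_i]}(z_i,\vec\eta)$ with $\vec\eta$ from $I$. We induct on
$\xi$. The case $\xi\in I$ is trivial. Otherwise $\xi\notin I_{z_j}$ for some
$j$. Then $\xi$ is definable in $L[z_j]$ from $z_j$, finitely many smaller
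ordinals, and finitely many $u_k$. The $u_k$ belong to $I$. Apply the
induction hypothesis to the smaller ordinals, and let $i$ be the largest
index involved.
\end{proof}

\section{Representations of ordinals in $\boldsymbol{\delta}^1_3$}

A relation is $\SM(x)$ iff it is $\Sigma_1$ over $(\M;\in)$ in the parameters
$T_2,x$. By Theorem~\ref{thm:BKM}, a $\SM(x)$ relation on reals is
$\Sigma^1_4(x)$. The map $y\mapsto\A_y$ is $\SM$. Hence $\Pi^1_3$ and
$\Sigma^1_3$ relations are $\SM$, and so is the map sending $(e,y)$ to the
$e$-th $\Sigma^1_3(y)$ subset of $u_\omega$. We code $\bDelta3$ sets by the
members of a $\Pi^1_3$ set, in the usual way.

\begin{lemma}\label{lem:definable}
The following maps take values in $\M$ and are $\SM$.
\begin{enumerate}
\item The map sending a code of a $\bDelta3$ prewellordering $\preceq$ and a
real $a$ in its field to the rank of $a$.
\item The maps $\varphi_0$ and $(x,\beta)\mapsto\K_x|\beta$, for
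$\beta<\delta$.
\item The maps $(Q,f)\mapsto[f]_{\mu^Q}$ and $(R,F)\mapsto[F]^R$, for finite
$Q,R$ and ordinal-valued $f,F\in\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The statement that a real codes a chart $h$ for $\preceq$ is $\Pi^1_3$.
Given such a real, $\{(h(a),h(a')):a\preceq a'\}$ is $\Sigma^1_3$ in the
codes. It is therefore a wellorder in $\M$, obtained from the codes by a
$\SM$ map. Its transitive collapse sends $h(a)$ to the rank of $a$.

2. Part 1 applies to the initial segments of each $\varphi_i$. Given $\xi$,
choose $w_0\in G$ with $\varphi_0(w_0)=\xi$. By boundedness, choose
$w_i\in G$ such that $\varphi_0(a)\leq\xi$ implies
$\varphi_i(a)\leq\varphi_i(w_i)$. Choose a chart $h_i$ for $\varphi_i$ up to
$w_i$. That one real codes such a system of choices is a $\Pi^1_3$ condition.
The set
\[
\{(a\res k,h_0(a),\dots,h_{k-1}(a)):k<\omega,\ \varphi_0(a)\leq\xi\}
\]
is $\Sigma^1_3$ in that real. The collapses from part 1 turn it into the set
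of nodes of $T_3$ whose first ordinal is at most $\xi$. For $\xi\geq\beta$,
$\K_x|\beta$ is built from this set and $x$ by a $\Sigma_1$ recursion.

3. By Theorem~\ref{thm:coding}, choose $w$ such that $X_w$ is a wellordering
of $u_\omega$ whose length $\alpha$ exceeds every value of $f$. Let
$\pi:u_\omega\to\alpha$ be its collapse. For a real $v$, let
$g_v(\vec\beta)$ be the least $\xi$ with $(\vec\beta,\xi)\in X_v$, or $0$ if
there is none. The functions $\pi\circ g_v$ are all the functions from
$[\omega_1]^{Q\uparrow}$ to $\alpha$ in $\M$.

Let $v\preceq v'$ iff $\pi\circ g_v\leq\pi\circ g_{v'}$ on some
$[E_z]^{Q\uparrow}$. This is $\Sigma^1_3(w)$. By Theorem~\ref{thm:level2},
its negation says that $\pi\circ g_v>\pi\circ g_{v'}$ on some
$[E_z]^{Q\uparrow}$, which is also $\Sigma^1_3(w)$. So $\preceq$ is a
$\Delta^1_3(w)$ prewellordering, and $[f]_{\mu^Q}$ is the rank of any $v$
with $\pi\circ g_v=f$. Now use part 1.
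\end{proof}

The next lemma is a local form of the theorem of Becker and Kechris
\cite{BK}. We repeat their game argument in order to bound the ordinals in
it.

\begin{lemma}\label{lem:BK}
Every $\SM(x)$ set $A\subseteq\delta^{<\omega}$ is definable over $\K_x$. The
formula is obtained effectively from the definition of $A$ and does not
depend on $x$.
\end{lemma}

\begin{proof}
By pairing we may assume $A\subseteq\delta$. By Lemma~\ref{lem:definable}
there is a $\Pi^1_3$ relation $P$ such that, for $w\in G$,
\[
\varphi_0(w)\in A\iff\exists y\,P(w,y,x).
\]
Any $\Pi^1_3$ assertion about reals is equivalent to $u\in G$, for a real $u$
computed recursively from them. A \emph{certificate} for the assertion is a
sequence $\vec\gamma$ with $(u,\vec\gamma)\in[T_3]$.

Given $\xi$, consider the following game. Player I builds, node by node, a
branch $(w,\vec\beta)$ of $T_3$ with $\beta_0=\xi$. Player II builds reals
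$y,w_1,w_2,\dots$. She starts $w_k$ after I has played his node of length
$k$, and must have $w_k\res k=w\res k$. She also builds certificates for
\begin{itemize}
\item $P(w_1,y,x)$;
\item $w_k,w_{i+1}\in G$ and $\varphi_i(w_k)=\varphi_i(w_{i+1})$, for all
$i<k$;
\end{itemize}
and a branch $(w_1,\vec\gamma)$ of $T_3$ with $\gamma_0\leq\xi$. These tasks
are dovetailed, and II wins all infinite runs.

Suppose II has a winning strategy. Let I play some $w\in G$ with
$\varphi_0(w)=\xi$, together with its norms. Then $w_k\to w$, and each
$\varphi_i(w_k)$ is eventually constant. Lower semicontinuity gives
$\xi\leq\varphi_0(w_1)\leq\gamma_0\leq\xi$. Since $P(w_1,y,x)$ holds,
$\xi\in A$.

Suppose $\xi\in A$. Then II wins by choosing $w_k\in G$ with
$w_k\res k=w\res k$ and $\varphi_i(w_k)=\beta_i$ for $i<k$, choosing a
suitable $y$, and using true norms as certificates. Only countably many pairs
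$(w_1,y)$ are needed, and all the $w_k$ lie in the $\bDelta3$ set
$\{a\in G:\varphi_0(a)=\xi\}$. So the assertions she certifies are coded by a
$\bSigma3$ subset of $G$. By boundedness, some $\theta<\delta$ bounds her
ordinals as well as all legal moves of I.

The game restricted to ordinals below $\theta$ is an element of $\K_x$, and
hence of some $\A_z$. The induction that computes its winning positions
closes by stage $\kappa_3^z<\delta$. Thus $\xi\in A$ iff $\K_x$ contains a
bound $\theta$ on the legal moves of I and a winning quasi-strategy for II in
the restricted game.
\end{proof}

\section{The lightface level-3 sharp}

\subsection{Boundedness in admissible sets}

Under our hypotheses $\delta$ may be only the $\omega_1$-th admissible
ordinal over $T_2$. The admissible ordinals are then too sparse to serve as
indiscernibles, so we bound strategies inside each $\A_y$.

\begin{definition}
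A function $b:\delta\to\delta$ is \emph{slow} iff there are a real $z$ and a
$\Sigma_1$ formula $\theta$ such that, for every real $y$:
\begin{enumerate}
\item $\kappa=\kappa_3^{z\oplus y}$ is closed under $b$;
\item for $\alpha,\beta<\kappa$, $b(\alpha)\leq\beta$ iff
$\A_{z\oplus y}\models\theta(T_2,z,y,\alpha,\beta)$.
\end{enumerate}
$C_b$ is the set of infinite, additively closed $\gamma<\delta$ that are
closed under $b$.
\end{definition}

Following \cite{ZII}, a closed set $C\subseteq\delta$ of additively closed
ordinals is \emph{firm} iff $C\cap\xi\in\M$ for all $\xi<\delta$ and the
fixed points of the enumeration of $C$ have order type $\delta$.

\begin{lemma}\label{lem:slow}
The pointwise supremum of countably many slow functions is slow. If $b$ is
slow, then $C_b$ is firm.
\end{lemma}

\begin{proof}
For the first claim, code all the parameters and formulas by one real and use
$\Sigma_1$-collection.

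For the second, let $\kappa=\kappa_3^{z\oplus y}$. The set $C_b\cap\kappa$ is
definable over $\A_{z\oplus y}$, so it lies in $\M$. By
$\Sigma_1$-uniformization there is a total $\Sigma_1$ function
$b':\kappa\to\kappa$ above $b$. By admissibility, the additively closed
closure points of $b'$ have order type $\kappa$, and so do the fixed points
of their enumeration. These are fixed points for $C_b$ too. Finally, $\kappa$
can be arbitrarily large below $\delta$.
\end{proof}

A \emph{ranking} of $B\subseteq u_\omega\times\R$ is a map
$\psi:B\to\delta$ for which there is a real $z$ with the following two
properties. First, $\psi(\xi,a)<\kappa_3^{z\oplus a}$ on $B$. Second, the
relation ``$(\xi,a)\in B$ and $\psi(\xi,a)\leq\alpha$'' is uniformly
$\Delta_1$ in $T_2,z$ over the sets $\A_y$ containing $z,a,\alpha$. We write
this relation simply as $\psi(\xi,a)\leq\alpha$. Every $\bPi3$ set has a
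ranking, namely the least level at which the $\Sigma_1$ witness of
Theorem~\ref{thm:BKM} appears.

\begin{lemma}\label{lem:bound}
Let $\psi$ be a ranking of $B$, and let $S\subseteq u_\omega\times\R$ be
$\bDelta3$. Suppose $(\xi,a)\in B$ whenever $(\xi,a)\in S$ and
$(\eta,a)\in B$ for all $\eta<\xi$. Then the function
\[
b(\alpha)=\sup\{\psi(\xi,a):(\xi,a)\in S\wedge
\forall\eta<\xi\ \psi(\eta,a)\leq\alpha\}
\]
is slow.
\end{lemma}

\begin{proof}
Let $y$ compute parameters for $\psi$ and $S$, and let
$\alpha=p_y(\zeta)<\kappa_3^y$. The relation $\psi(\eta,a)\leq\alpha$ is
$\Delta_1$ over $\A_{y\oplus a}$ in $T_2,y,\zeta$. So the set $S_\alpha$ of
pairs occurring in the supremum is $\Delta^1_3$ in $y,\zeta$, and
$S_\alpha\subseteq B$. The statement
\[
\zeta,\zeta'\in\dom(p_y)\ \wedge\
\forall(\xi,a)\in S_{p_y(\zeta)}\ \psi(\xi,a)\leq p_y(\zeta')
\]
is uniformly $\Pi^1_3$. Hence $b(\alpha)\leq\beta$ is uniformly $\Sigma_1$
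over $\A_y$.

Suppose $b(\alpha)\geq\kappa_3^y$. Then $\eta\in\dom(p_y)$ iff there is
$(\xi,a)\in S_\alpha$ such that
\begin{quote}
for some $\beta\leq\psi(\xi,a)$, $L_\beta[T_2,y]$ contains a witness to
$\eta\in\dom(p_y)$, and no level up to $\beta$ containing $T_2$ is
admissible.
\end{quote}
For $(\xi,a)\in B$ this clause is $\Pi_1$ over $\A_{y\oplus a}$. So
$\dom(p_y)$ is $\Sigma^1_3$ in $y,\zeta$, and therefore $\Pi_1$ over $\A_y$.
This is a contradiction.
\end{proof}

\subsection{Level-3 indiscernibles}

\begin{definition}
A firm set $C$ is a set of \emph{level-3 indiscernibles} for $\K_x$ iff, for
each finite level-3 tree $R$, all tuples in $[C]^{R\uparrow}$ have the same
type in $\K_x$. We say that $x^{3\#}$ \emph{exists} iff $C_b$ is such a set
for some slow $b$. In that case $x^{3\#}$ is the map sending $R$ to this
type, coded as a real. Its part that does not mention $T_3$ is denoted by
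$x^{3\#}_\in$.
\end{definition}

By Lemma~\ref{lem:slow}, $x^{3\#}$ does not depend on $b$. Zhu calls such
indiscernibles potential, and he works with $x^{3\#}_\in$; see
Remark~\ref{rem:agree}.

For firm $C$, let $D(C)$ be the set of suprema of strictly increasing
$\omega$-sequences from $C$. By (R2), the increasing $k$-tuples from $D(C)$
form $[C]^{R\uparrow}$, where $R$ is obtained from the empty tree by applying
$R\mapsto R^+$ $k$ times. The next proof adapts Silver's remarkability
argument.

\begin{lemma}\label{lem:reflect}
Let $C$ be firm and $D=D(C)$. Suppose that, for each $k$, the theory of
$(\K_x|\beta_k;\beta_0,\dots,\beta_{k-1})$ is the same for all
$\beta_0<\dots<\beta_k$ in $D$. Then $\K_x|\beta\prec\K_x$ for all
$\beta\in D$, and $\K_x\models\mathrm{ZFC}$ in its full language.
\end{lemma}

\begin{proof}
Suppose $t(\beta_0,\beta_1)\in\K_x|\beta_0$ is defined from
$\beta_0<\beta_1$ by one formula in every $\K_x|\beta_2$ with
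$\beta_1<\beta_2\in D$. We claim that $t$ is constant on the pairs from $D$
above $\min D$.

If $\beta_0$ is a limit point of $D$, then
$t(\beta_0,\beta_1)\in\K_x|\beta$ for some $\beta\in D\cap\beta_0$. By
hypothesis the same then holds for all $\beta<\beta_0<\beta_1$ in $D$. So the
values in question lie in $\K_x|\min D$. For
$\beta_0<\beta_1<\beta_2<\beta_3$, the values $t(\beta_0,\beta_1)$ and
$t(\beta_2,\beta_3)$ always compare in the same way in the canonical
wellorder. They cannot decrease. They cannot increase, since $D$ has order
type $\delta$ and the wellorder of $\K_x|\min D$ is shorter. So they are
equal, and the claim follows.

Suppose some $\K_x|\beta_0$ and $\K_x|\beta_1$ disagree about $\phi(p)$ for
some $p$. Then this happens for all pairs, with the same formula $\phi$. By
the claim, the least such $p$ is constant on the pairs above $\min D$. Three
levels would then give $\phi(p)$ three different truth values. So the levels
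indexed by $D$ form an elementary chain with union $\K_x$. This gives
separation and collection.

If the power set axiom fails, let $\alpha$ be least such that new subsets of
$\alpha$ appear cofinally. Then $\alpha<\min D$ by elementarity. Let
$a_\beta$ be the least subset of $\alpha$ outside $\K_x|\beta$. By
elementarity these sets are distinct for $\beta\in D$. By the claim,
$\min(a_{\beta_0}\mathbin{\triangle}a_{\beta_1})$ is constant on the pairs
above $\min D$. Three ordinals again give a contradiction.
\end{proof}

The following game uses Martin's method for partition properties, as does the
game in \cite[Section 5.3]{ZII}. Here the players do not play mice.

\begin{lemma}\label{lem:partition}
From a finite level-3 tree $R$ and the definition of a $\SM(x)$ set
$A\subseteq\delta^{\dom(R)}$, one can compute an index of a $\lu\Pi^1_3(x)$
game $\mathcal G(R,A)$ with the following property. If I has a winning
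strategy, then $[C_b]^{R\uparrow}\subseteq A$ for some slow $b$. If II has
one, then $[C_b]^{R\uparrow}\cap A=\emptyset$ for some slow $b$.
\end{lemma}

\begin{proof}
Identify $\rep(R)$ with its order type $\lambda<u_\omega$. Player I plays
reals $v_0,y$, and II plays a real $v_1$. Let $a$ be the run. For
$\xi<\lambda$ and $i<2$, condition $2\xi+i$ says that
\[
\{(\eta,\eta'):(\xi,\eta,\eta')\in X_{v_i}\}
\]
is a wellordering. Let $f_i(\xi)$ be its order type. These order types form a
ranking $\psi$ of the conditions below $2\lambda$. If all those conditions
hold, define $H\in\A_a$ by
\[
H(\xi)=\sup_{\eta<\xi}\bigl(\max\{f_0(\eta),f_1(\eta),H(\eta)\}+1\bigr)
\qquad(\xi<\lambda).
\]
By Lemma~\ref{lem:definable}, the set of $F\in\delta^{R\uparrow}$ with
$[F]^R\in A$ has a $\SM(x)$ definition $\theta$. Condition $2\lambda$ says
that the earlier conditions hold and
\[
\A_{x\oplus a}\models\exists F\,\bigl(\theta(F)\wedge
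F\text{ agrees with $H$ at all limit ordinals}\bigr).
\]
All later conditions fail. The conditions are uniformly $\Pi^1_3(x)$. Player
I \emph{owns} the even ones and II the odd ones, so the owner of the first
failing condition loses.

Let $\sigma$ be a winning strategy for either player. Let $S$ consist of the
pairs $(\iota,a)$ such that $a$ follows $\sigma$ and $\iota<2\lambda$ is
owned by the winner. Lemma~\ref{lem:bound} gives a slow function $b$.

Fix $F\in C_b^{R\uparrow}$. By Theorem~\ref{thm:coding}, the opponent can
play $v_i$ so that $f_i=F$. By induction on $\xi$, the winner meets his
condition at $\xi$, and
\[
f_{1-i}(\xi)\leq b(F(\xi)).
\]
Indeed, all earlier values are at most $F(\xi)$, because
$b(F(\eta))<F(\eta+1)$ for $\eta<\xi$. A second induction gives
$H(\xi)\leq F(\xi)$, and $F(\xi)<H(\xi+1)$ when $\xi+1<\lambda$. So $H$ and
$F$ agree at limits.

If the winner is I, then condition $2\lambda$ holds, and $[F]^R\in A$ by
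(R1). Suppose the winner is II and $[F]^R\in A$. Player I can choose $y$ in
advance so that $\A_y$ contains $F$ and a witness to $\theta(F)$. Then the
first failing condition is $2\lambda+1$, and II loses. So $[F]^R\notin A$.
\end{proof}

\begin{proposition}\label{prop:exists}
Assume $\lu\Pi^1_3(x)$-determinacy. Then $x^{3\#}$ exists, and
$x^{3\#}\leq_m\W(x)$ by a reduction independent of $x$.
\end{proposition}

\begin{proof}
There are countably many pairs $(R,A)$ as in Lemma~\ref{lem:partition}. Let
$b$ be the supremum of the slow functions that the lemma provides for them.
Then $C=C_b$ is homogeneous for every such pair. By
Lemma~\ref{lem:definable}(2), the hypothesis of Lemma~\ref{lem:reflect}
holds.

Given $R$ and a formula $\phi$, put
\[
A_\phi=\{(\vec\gamma,\beta):\vec\gamma\in\K_x|\beta\ \wedge\
\K_x|\beta\models\phi(\vec\gamma)\}.
\]
Let $F\in C^{R\uparrow}$, and take $\beta\in D(C)$ above $[F]^R$ and above
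the range of $F$. By (R2), $([F]^R,\beta)\in[C]^{R^+\uparrow}$. Since
$\K_x|\beta\prec\K_x$,
\[
\K_x\models\phi([F]^R)\iff([F]^R,\beta)\in A_\phi\iff
\text{I wins }\mathcal G(R^+,A_\phi).
\]
The right side does not mention $F$, which proves both claims.
\end{proof}

\subsection{Computing the winners from $x^{3\#}$}

The idea of comparing strategies against a common sequence of thresholds is
from \cite[Section 5.4]{ZII}.

\begin{proposition}\label{prop:winners}
Assume $\lu\Pi^1_3(x)$-determinacy. Then $\W(x)\leq_mx^{3\#}$ by a reduction
independent of $x$.
\end{proposition}

\begin{proof}
Let $B\subseteq u_n\times\R$ be $\Pi^1_3(x)$, and let $\psi$ be the ranking
given by its $\Sigma_1$ definition. Add a condition $u_n$ that always fails.
In $\Diff B$ the owner of the first failing condition now loses.

Let $Q$ be the level $\leq2$ tree that consists of one branch of length $n$
and describes the essentially discontinuous ordinals of signature
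$(u_n,\dots,u_1)$ and uniform cofinality $\omega$. Order
$[\omega_1]^{Q\uparrow}$ lexicographically along the branch. For
$\zeta<u_n^2$, the ordinal
\[
u_n^{n+1}\cdot u_n+u_n^n\cdot u_{n-1}+\dots+u_n^2\cdot u_1+\zeta+\omega
\]
has this description. So $[\omega_1]^{Q\uparrow}$ has order type at least
$u_n^2$. Composition with the enumeration of $E_z$ embeds it into
$[E_z]^{Q\uparrow}$. For an increasing $f:[\omega_1]^{Q\uparrow}\to\delta$
and $\xi\leq u_n+1$, let $f^z(\xi)$ be the value of $f$ at the $\xi$-th
element of $[E_z]^{Q\uparrow}$.

Let $H:u_n+2\to\delta$ be increasing. Call a strategy \emph{$H$-sound} iff,
for every run $a$ that follows it and every $\xi\leq u_n$ owned by its
player,
\[
\bigl(\forall\eta<\xi\ \psi(\eta,a)\leq H(\xi)\bigr)\ \Longrightarrow\
\psi(\xi,a)\leq H(\xi+1).
\]
The two players cannot both have $H$-sound strategies. Otherwise, in the
common run $a$, induction gives $\psi(\xi,a)\leq H(\xi+1)$ for all
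$\xi\leq u_n$, although condition $u_n$ fails.

Let $A$ be the set of ordinals $[f]_{\mu^Q}$, where $f\in\M$ is increasing
and I has a strategy that is $f^z$-sound for every real $z$. If
$f=p_y(\zeta)$, then the soundness requirement on a strategy $\sigma$ is
$\Pi^1_3$ in $x,y,\zeta,\sigma$. So $A$ is $\SM(x)$ by
Lemma~\ref{lem:definable}(3). By Lemma~\ref{lem:BK}, we can compute a formula
$\chi$ that defines $A$ over $\K_x$.

Let $\sigma$ be a winning strategy in $\Diff B$. By Lemma~\ref{lem:bound}
there is a slow $b$ such that $\sigma$ is $H$-sound for every increasing $H$
into $C_b$. Enlarge $b$ so that $C_b$ also witnesses the existence of
$x^{3\#}$. Let $R$ be a level-3 tree with one branch, whose last node $r$ has
$Q_r=Q$. Take $F\in C_b^{R\uparrow}$ and put
$f(\vec\beta)=F(\vec\beta\oplus r)$. Then $f$ is increasing, and $\sigma$ is
$f^z$-sound for every $z$.

If $\sigma$ belongs to I, then $[f]_{\mu^Q}\in A$. Suppose $\sigma$ belongs
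to II, and suppose some $g$ witnesses $[f]_{\mu^Q}\in A$. Then $f^z=g^z$ for
some $z$, so both players have $f^z$-sound strategies, which is impossible.
Hence I wins $\Diff B$ iff $\chi(c_r)\in x^{3\#}(R)$, where $c_r$ is the
constant for the node $r$.
\end{proof}

\subsection{Eliminating the predicate $T_3$}

In this subsection $M_2^\#(x)$ exists. By Theorem~\ref{thm:neeman},
Proposition~\ref{prop:exists} and Lemma~\ref{lem:reflect},
$\K_x\models\mathrm{ZFC}$. We recover from this the identification of $\K_x$
with a direct limit of mice, which is due to Steel \cite{St2} under stronger
hypotheses.

Let $\mathcal F$ be the system of countable nondropping iterates of
$M_2^\#(x)$. For $P\in\mathcal F$, let $\nu^P$ be its least Woodin cardinal,
let $\kappa^P$ be its least ${<}\nu^P$-strong cardinal, and put
$P^-=P|\kappa^P$. Let $N$ be the direct limit of the $P^-$. A \emph{block} is
a structure $P|\eta$, where $\eta<\kappa^P$ is a successor cardinal and a
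cutpoint of $P$. We use the following standard facts; see \cite{St1,St3} and
\cite[Section 2.4]{ZII}.

\begin{enumerate}
\item[(M1)] Comparisons and genericity iterations of members of $\mathcal F$
end at countable stages. (The strategy is guided by initial segments of
$M_1^\#(\mathcal M(\mathcal T))$, so the usual arguments can be run in a
suitable $M_1(y)$.) The blocks of $P$ are cofinal in $P^-$.
\item[(M2)] The codes of $\Pi^1_3$-iterable $x$-mice $\mathcal Q\models
\mathrm{ZF}^-$ form a $\Pi^1_3(x)$ set, and the mouse order is a
$\Pi^1_3(x)$-norm on it. The direct limit $\mathcal Q_\infty$ of the
countable iterates of $\mathcal Q$ depends only on the rank of $\mathcal Q$
in this order. It is coded by relations that are uniformly $\Delta^1_3$ in a
code of $\mathcal Q$. Every block $\mathcal Q$ of $P$ is such a mouse, with
$\pi_{\mathcal Q,\infty}=\pi_{P,\infty}\res\mathcal Q$ and
$\mathcal Q_\infty\triangleleft N$.
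\item[(M3)] If $P|\eta$ is a block and $g$ is $\Coll(\omega,\eta)$-generic
over $P$, then $P[g]$ is $\Sigma^1_4$-correct. (The proof in
\cite[Section 1.3]{MSW} uses only the iterability of this mouse and
$\Pi^1_3$-uniformization.)
\item[(M4)] One formula, with parameter $x$, defines the extender sequence of
$P^-$ over its universe. (Apply \cite{Sc} inside $P$. The parameter
$P|\omega_1^P$ used there is the stack of the sound $\Pi^1_3$-iterable
$x$-mice that project to $\omega$.)
\end{enumerate}

\begin{proposition}\label{prop:predicate}
The universe of $N$ is $L_\delta[T_3,x]$. Moreover, $T_3$ is definable over
$(L_\delta[T_3,x];\in,x)$ by a formula independent of $x$.
\end{proposition}

\begin{proof}
By (M2) and the method of Lemma~\ref{lem:definable}(1), the rank of
$\mathcal Q$, the structure $\mathcal Q_\infty$ and the map
$\pi_{\mathcal Q,\infty}$ are $\SM(x)$ functions of a code of $\mathcal Q$.
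So the relation ``$\mathcal Q_\infty\models\phi(\vec\xi)$ for $\mathcal Q$ of
rank $\rho$'' between $\rho,\phi,\vec\xi$ is $\SM(x)$. By Lemma~\ref{lem:BK}
it is definable over $\K_x$. Since $\K_x\models\mathrm{ZFC}$, the structures
$\mathcal Q_\infty$ are elements of $\K_x$ and form a definable class there.
In particular $N\subseteq\K_x$.

We show next that $o(N)=\delta$. Say that a countable $x$-premouse
$\mathcal S\models\mathrm{ZFC}$ \emph{verifies} a real $a$ iff it has Woodin
cardinals $\nu_0<\nu_1$ such that $a$ is generic for its extender algebra at
$\nu_0$, and $\Coll(\omega,\nu_1)$ forces $a\in G$ over $\mathcal S[a]$. This
relation is Borel in the codes. If an iterable $\mathcal S$ verifies $a$,
then $a\in G$. Indeed, every real can be made generic over an iterate of
$\mathcal S[a]$ above $\nu_0$, and $\Sigma^1_2$ statements are upward
absolute.

Conversely, let $a\in G$. Choose $P\in\mathcal F$ such that $a$ is generic at
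$\nu^P$. By Shoenfield absoluteness, $P$ cut at the critical point of its top
extender verifies $a$. Inside $P$, take a hull of this structure which meets
$\nu^P$ in a smaller cardinal and contains a condition, satisfied by $a$,
that forces the statement. Its collapse $\mathcal S$ still verifies $a$, and
$\mathcal S\triangleleft P|\nu^P$ by condensation. Apply to $P$ an extender
on $\kappa^P$ that is strong past $\mathcal S$. In the ultrapower,
$\mathcal S$ is an initial segment of a block.

Now suppose $o(N)<\delta$. By power set and separation in $\K_x$, the set
\[
Z=\{\mathcal Q_\infty:o(\mathcal Q_\infty)\leq o(N)\}
\]
belongs to $\K_x$, and hence to $\M$. A countable premouse that embeds into
an initial segment of a member of $Z$ is iterable. So $a\in G$ iff $a$ is
verified by some $\mathcal S$ that embeds elementarily into an initial
segment of a member of $Z$. The set $Z$, with its satisfaction relations, is
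coded by a $\bDelta3$ subset of $u_\omega$, and such an embedding is coded by
a real. Thus $G$ is $\bSigma3$, a contradiction.

Finally, let $\mathcal Q=P|\eta$ be a block and let $s\in\mathcal Q$. The
statement $\pi_{\mathcal Q,\infty}(s)\in T_3$ is $\SM(x)$, so it is
$\Sigma^1_4$ in any real coding $(\mathcal Q,s)$. By (M3) it holds iff it is
forced by $\Coll(\omega,\eta)$ over $P^-$. By (M4) there is therefore a fixed
formula $\chi$, in the language with $\in$ and $x$, such that
\[
\pi_{P,\infty}(s)\in T_3\iff P^-\models\chi(s)\iff
N\models\chi(\pi_{P,\infty}(s)).
\]
So $\chi$ defines $T_3$ over $N$. As $N\models\mathrm{ZFC}$ and
$o(N)=\delta$, we get $L_\delta[T_3,x]\subseteq N$.
\end{proof}

\subsection{The equivalence of $x^{3\#}$ and $M_2^\#(x)$}

\begin{theorem}\label{thm:main}
Let $x$ be a real such that $M_2^\#(x)$ exists. Then $x^{3\#}$ exists, and
\[
x^{3\#}\equiv_mx^{3\#}_\in\equiv_mM_2^\#(x)
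\]
by reductions that do not depend on $x$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:neeman} supplies our standing assumption, the determinacy of
the $\lu\Pi^1_3(x)$ games, and $\W(x)\equiv_mM_2^\#(x)$. By
Propositions~\ref{prop:exists} and~\ref{prop:winners}, $x^{3\#}$ exists and
$x^{3\#}\equiv_m\W(x)$. Replacing $T_3$ by its definition from
Proposition~\ref{prop:predicate} reduces $x^{3\#}$ to $x^{3\#}_\in$. The
opposite reduction is trivial.
\end{proof}

\begin{remark}\label{rem:agree}
Under $\bPi3$-determinacy, $x^{3\#}_\in$ is the real defined in \cite{ZII}.
The homogeneous club constructed there is definable over $\K_z$ for some
$z\geq_Tx$. By Lemma~\ref{lem:reflect}, it contains the limit points of any
firm set of indiscernibles for $\K_z$. So the two definitions give the same
types, and Theorem~\ref{thm:main} includes \cite[Theorem 5.9]{ZII}.
\end{remark}

\section{Determinacy from the level-3 sharp}

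We follow Martin's derivation of $\Pi^1_1$-determinacy from $0^\#$.

\begin{theorem}\label{thm:det}
If $\K_x$ has a firm set of level-3 indiscernibles, then all $\Pi^1_3(x)$
games are determined.
\end{theorem}

\begin{proof}
Let $C$ be such a set. By Lemma~\ref{lem:reflect},
$\K_x\models\mathrm{ZFC}$. Let $A$ be a $\Pi^1_3(x)$ payoff set for I, and
take $(R_s)$ as in (R3). In the auxiliary game, I accompanies his integer
move at a position $s$ by ordinals, extending his earlier ones to a tuple
that respects $R_s$. He wins iff he can go on forever. By
Lemmas~\ref{lem:definable}(3) and~\ref{lem:BK}, the rules are definable over
$\K_x$.

Suppose the first ordinal played by I is $\gamma$. By (R3), each later
ordinal is at most $[f]_{\mu^Q}$ for some finite $Q$, where $f$ is constant
with value $\gamma$. These countably many bounds have supremum below
$\delta$. So after the first move the game is a closed game that belongs to
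$\K_x$. One player has a winning strategy for it in $\K_x$, and that strategy
also wins in $V$. If I wins after some first move, then he wins the game $A$
by (R3).

Otherwise, choosing least strategies gives II a winning strategy $\tau$ that
is definable over $\K_x$. Suppose I plays an integer at a position $s$, and
his ordinals form a tuple in $[C]^{R_s\uparrow}$. By indiscernibility, the
reply of $\tau$ does not depend on that tuple. This defines a strategy for II
in the game $A$.

Suppose a run $a$ of this strategy lies in $A$. Then $\rep(R_a)$ is a
wellorder in $\M$. As $C$ is firm, there is $F\in C^{R_a\uparrow}$. By (R3),
$F$ restricts to a member of $C^{R_{a\res k}\uparrow}$ for each $k$. So $a$
and $[F]^{R_a}$ form an infinite run against $\tau$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:chain}
Assume $\bDelta2$-determinacy. Each of the following statements implies the
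next.
\begin{enumerate}
\item $M_2^\#(x)$ exists.
\item All $\lu\Pi^1_3(x)$ games are determined.
\item $x^{3\#}$ exists.
\item All $\Pi^1_3(x)$ games are determined.
\end{enumerate}
If there is no $\bSigma4$ $\omega_1$-sequence of distinct reals, then all
four are equivalent. Moreover, $x^{3\#}$ exists for every real $x$ iff
$\bPi3$-determinacy holds.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:neeman}, Proposition~\ref{prop:exists},
Theorem~\ref{thm:det} and Theorem~\ref{thm:MSW}.
\end{proof}

We do not know whether 3 implies 1 without the hypothesis on
$\omega_1$-sequences. It would follow from the implication from 4 to 1, which
is the case $n=2$ of a question in \cite{MSW,ZI}. A similar question about
$0^\#$ in second-order arithmetic is also open \cite{Ma}.

\end{document}
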